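\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary solution to K\"{o}the's normality question]{An
elementary proof of Chipchakov's theorem on K\"{o}the's normality
question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Chipchakov's theorem that a locally
finite-dimensional central division algebra need not be a union of
finite-dimensional central subalgebras. Let $p$ be a prime and $K$ a
finite extension of a purely transcendental extension, of infinite
transcendence degree, of an algebraically closed field of
characteristic different from $p$. We present by generators and
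relations a locally finite-dimensional central division $K$-algebra of
countable dimension, whose finite-dimensional subalgebras have
$p$-power dimensions and, except for $K$, are never central. The proof
uses only leading terms of polynomials and Wedderburn's factorization
of a minimal polynomial.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $K$ be a field and $A$ an associative unital $K$-algebra. The
algebra $A$ is \emph{central} if its centre equals $K$, and
\emph{locally finite-dimensional} (abbr., LFD) if each finite subset of
$A$ lies in a finite-dimensional $K$-subalgebra. When these subalgebras
can always be chosen central, $A$ is \emph{normally locally finite}
(abbr., NLF). In his work on division algebras of infinite dimension,
K\"{o}the \cite[\S 4, page~27]{Ko} raised the question of whether a
central division LFD-algebra must be NLF. A recent account of direct
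limits of finite-dimensional central simple algebras is given in
\cite{BGMV}.

The question was settled by Chipchakov \cite{Ch1}. He showed that the
answer is affirmative over many fields, including those of type $C_m$
(see \cite[Theorems~2.3 and 3.1]{Ch1}, and also \cite{Ch2}). His main
result, \cite[Theorem~2.1]{Ch1}, is that the answer is negative in
general. The present paper is concerned only with this last theorem.

The only earlier proof known to us is the original one, given in
\cite[Sects.~6--8]{Ch1}. It builds an ascending chain of tensor
products of symbol algebras over Kummer extensions, with a change of
generators at every step. Central subalgebras are then excluded by an
induction over iterated Laurent series fields. That induction draws on
results of Draxl, Jacob--Wadsworth and Morandi on division algebras
over Henselian fields, and on the theory of $p$-quasilocal fields.

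We keep from \cite{Ch1} the idea of taking generators that commute up
to roots of unity of growing $p$-power orders, and of testing
subalgebras with a valuation. What is new is the choice of relations.
It allows the algebra to be written down at once, and it reduces the
exclusion of central subalgebras to one paragraph. No Brauer groups,
Henselian fields or results of \cite{Ch1} are needed.

\section{\bf The main results}

Our aim is to prove the following statement, which is
\cite[Theorem~2.1]{Ch1} in its full generality.

\begin{theo}
\label{theo2.1}
Suppose that $K$ is a finite extension of a field $K_\infty$, and that
$K_\infty$ is purely transcendental, of infinite transcendence degree,
over an algebraically closed field $K_0$. For every prime
$p \neq {\rm char}(K_0)$, there is a central division {\rm LFD}-algebra
$R$ over $K$ such that:

{\rm (a)} $[R\colon K]$ is countably infinite, and $[T\colon K]$ is a
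power of $p$ for each finite-dimensional $K$-subalgebra $T$ of $R$;

{\rm (b)} The only finite-dimensional central $K$-subalgebra of $R$ is
$K$; hence, $R$ is not {\rm NLF}.
\end{theo}

The theorem is deduced from a more explicit result, in which the field
of constants need not be algebraically closed.

\begin{prop}
\label{prop2.2}
Let $p$ be a prime and $F$ a field containing a root of unity
$\varepsilon_n$ of order $p^n$, for each $n \in \mathbb{N}$. Let
$K = F(t_1, t_2, \dots)$, where the $t_n$ are algebraically independent
over $F$. Then the $K$-algebra $R$ with generators $x_n$,
$n \in \mathbb{N}$, and defining relations
\begin{equation}
\label{rel}
x_n^{p^n} = t_n, \qquad x_{n+1}x_n = \varepsilon_n x_n x_{n+1}, \qquad
x_i x_j = x_j x_i \ \text{ if } |i - j| \ge 2,
\end{equation}
is a central division {\rm LFD}-algebra with properties {\rm (a)} and
{\rm (b)} of Theorem \ref{theo2.1}.
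\end{prop}

The idea is that commutators of monomials in the $x_n$ define an
alternating pairing on $\bigoplus_n \mathbb{Z}/p^n\mathbb{Z}$ which is
nondegenerate, although its restriction to every nonzero finite
subgroup is degenerate. The first property makes $R$ central. The
second one rules out finite-dimensional central subalgebras other than
$K$, since the leading terms of such a subalgebra would give a finite
subgroup with a nondegenerate pairing.

The tools used to carry this out are known. Central localization of a
twisted Laurent polynomial ring is a standard source of division
algebras (see, e.g., \cite{RY, AHK}). The link between centrality and
nondegeneracy is an instance of the nondegeneracy of the canonical
pairing of a tame totally ramified division algebra, due to Tignol and
Wadsworth \cite{TW}. Applying Wedderburn's factorization to valued
division algebras is also a familiar device (cf. \cite{Wa}). We prove
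directly everything that we need. Section 3 contains the construction
of $R$ and three lemmas, and Section 4 the proofs of Proposition
\ref{prop2.2} and Theorem \ref{theo2.1}.

Throughout, $\mathbb{N}$ is the set of positive integers, and
subalgebras contain the unit of the ambient algebra. We write $Z(A)$
for the centre of a ring $A$, and $A^{\ast}$ for its group of units.

\section{\bf Preparation for the proof of Proposition \ref{prop2.2}}

Let $p$, $F$, $\varepsilon_n$ and $K$ be as in Proposition
\ref{prop2.2}; note that ${\rm char}(F) \neq p$, since $\varepsilon_1$
has order $p$. Denote by $\Lambda$ the group of integer sequences
$a = (a_1, a_2, \dots)$ with finitely many nonzero entries, and by
$e_1, e_2, \dots$ its standard basis. Put
\[
\Gamma = \{a \in \Lambda\colon p^n \mid a_n \text{ for all } n\},
\qquad
B = \{a \in \Lambda\colon 0 \le a_n < p^n \text{ for all } n\},
\]
so that $B$ is a system of representatives of $\Lambda/\Gamma$. The map
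\[
c\colon \Lambda \times \Lambda \to F^{\ast}, \qquad
c(a, b) = \prod_{n \in \mathbb{N}} \varepsilon_n^{\,a_{n+1}b_n},
\]
is a homomorphism in each argument, and
\begin{equation}
\label{key}
c(a, b) = 1 \quad \text{whenever } pa \in \Gamma \text{ or }
b \in \Gamma .
\end{equation}
Indeed, $pa \in \Gamma$ implies $p^n \mid a_{n+1}$ for all $n$, and
$b \in \Gamma$ means that $p^n \mid b_n$ for all $n$. The spare factor
$p$ in \eqref{key} is what will exclude central subalgebras.

Let $P$ be the $F$-algebra with basis $x^a$, $a \in \Lambda$, and
multiplication
\[
x^a x^b = c(a, b)\,x^{a+b}.
\]
It is associative because $c$ is a homomorphism in each argument, and
its unit is $x^0$. The \emph{terms} $\gamma x^a$, where
$\gamma \in F^{\ast}$ and $a \in \Lambda$, form a subgroup $M$ of
$P^{\ast}$. By \eqref{key}, $x^g x^a = x^{g+a} = x^a x^g$ for
$g \in \Gamma$, $a \in \Lambda$. Hence, the $F$-span $C$ of the $x^g$,
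$g \in \Gamma$, is a subring of $Z(P)$. Setting $t_n = x^{p^n e_n}$, we
identify $C$ with the Laurent polynomial ring
$F[t_1^{\pm 1}, t_2^{\pm 1}, \dots]$, whose fraction field is $K$. As
$P$ is a free $C$-module with basis $x^b$, $b \in B$, it embeds in the
$K$-algebra
\[
R = K \otimes_C P = \bigoplus_{b \in B} Kx^b .
\]
Each element of $R$ has the form $fh^{-1}$, with $f \in P$ and
$0 \neq h \in C$.

The elements $x_n = x^{e_n}$ satisfy \eqref{rel}, and
$x^b = x_1^{b_1}x_2^{b_2}\cdots$ for $b \in B$. These products span the
$K$-algebra presented by \eqref{rel}, and they are linearly independent
in $R$. Therefore, $R$ is the algebra of Proposition \ref{prop2.2}. For
$N \in \mathbb{N}$, let $R_N$ be the $K$-span of those $x^b$,
$b \in B$, for which $b_n = 0$ whenever $n > N$. Then
$R_1 \subset R_2 \subset \dots$ are $K$-subalgebras with union $R$, and
$[R_N\colon K] = p^{1 + 2 + \dots + N}$.

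Now order $\Lambda$ lexicographically: $a > b$ if the first nonzero
entry of $a - b$ is positive. For $0 \neq f \in P$, let
$\lambda(f) \in M$ be the \emph{leading term} of $f$, that is, its term
with the greatest exponent. The order is compatible with addition, so
for nonzero $f, f' \in P$ we have
\begin{equation}
\label{mult}
ff' \neq 0 \quad \text{and} \quad
\lambda(ff') = \lambda(f)\lambda(f').
\end{equation}

\begin{lemm}
\label{lemm3.1}
$R$ is a division {\rm LFD}-algebra over $K$ with property {\rm (a)} of
Theorem \ref{theo2.1}.
\end{lemm}

\begin{proof}
By \eqref{mult}, $P$ has no zero-divisors, whence neither has $R$. It
follows that every finite-dimensional $K$-subalgebra $T$ of $R$ is a
division algebra. In particular, so is each $R_N$, and $R$ is a
division LFD-algebra. Any such $T$ lies in some $R_N$, which is then a
left vector space over $T$; hence, $[T\colon K]$ divides the $p$-power
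$[R_N\colon K]$. Finally, $B$ is countably infinite.
\end{proof}

For $0 \neq h \in C$, the term $\lambda(h)$ is central. In view of
\eqref{mult}, the rule $\lambda(fh^{-1}) = \lambda(f)\lambda(h)^{-1}$
therefore gives a well-defined extension of $\lambda$ to a group
homomorphism $\lambda\colon R^{\ast} \to M$. Writing $v(r)$ for the
exponent of $\lambda(r)$, we get a group homomorphism
$v\colon R^{\ast} \to \Lambda$.

\begin{lemm}
\label{lemm3.2}
The maps $\lambda$ and $v$ have the following properties:

{\rm (a)} $v(K^{\ast}) \subseteq \Gamma$, and
$p^N v(R_N^{\ast}) \subseteq \Gamma$ for each $N \in \mathbb{N}$;

{\rm (b)} If $r \in R \setminus K$, then $v(r - k) \notin \Gamma$ for
some $k \in K$;

{\rm (c)} If $r_1, \dots, r_d \in R^{\ast}$ have the same leading term
$\mu$, and $d$ is a power of $p$, then $r_1 + \dots + r_d$ is nonzero
and has leading term $d\mu$.
\end{lemm}

\begin{proof}
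Let $r = \sum_{b \in B} k_b x^b \neq 0$, where $k_b \in K$, and let
$h \in C$ be a common denominator of the $k_b$. Every exponent
occurring in $hr \in P$ lies in a coset $b + \Gamma$ with
$k_b \neq 0$. Since $v(h) \in \Gamma$, the element $v(r)$ lies in such
a coset as well. This proves (a), because $p^N b \in \Gamma$ when
$b_n = 0$ for all $n > N$. Applied to $r - k_0$, it proves (b). As to
(c), multiplication by a common denominator reduces it to the case
where all $r_i$ lie in $P$. There it is clear, since $d \neq 0$ in $F$.
\end{proof}

The last lemma is Wedderburn's factorization theorem (see \cite{We} or
\cite[(16.9)]{La}). We recall its classical proof for completeness.

\begin{lemm}
\label{lemm3.3}
Let $D$ be a division ring with centre $E$, and let $y \in D$ be
algebraic over $E$, with minimal polynomial $f$ of degree $d$. Then
$f = (X - y_d) \cdots (X - y_1)$ in $D[X]$, for some conjugates
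$y_1, \dots, y_d$ of $y$ under $D^{\ast}$. In particular,
$y_1 + \dots + y_d \in E$.
\end{lemm}

\begin{proof}
For $g = \sum g_i X^i \in D[X]$ and $z \in D$, put
$g(z) = \sum g_i z^i$. This is the remainder of $g$ on right division
by $X - z$. Let $\Omega$ be the conjugacy class of $y$. The monic
polynomial of least degree vanishing on $\Omega$ is unique, so its
coefficients are fixed by all inner automorphisms of $D$; hence, it
equals $f$. Write $f = gh$, where $h = (X - y_k) \cdots (X - y_1)$, the
$y_i$ lie in $\Omega$, and $k \ge 0$ is maximal. If $k < d$, then
$s = h(z) \neq 0$ for some $z \in \Omega$, and
$0 = f(z) = \sum g_i s z^i = g(szs^{-1})s$. Thus $X - szs^{-1}$ is a
right factor of $g$, contrary to the choice of $k$. So $k = d$, and the
last assertion follows by comparing the coefficients of $X^{d-1}$.
\end{proof}

\section{\bf Proofs of Proposition \ref{prop2.2} and Theorem
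\ref{theo2.1}}

\begin{proof}[Proof of Proposition \ref{prop2.2}]
By Lemma \ref{lemm3.1}, it remains to prove that $R$ is central and has
property (b).

Suppose first that $Z(R) \neq K$. By Lemma \ref{lemm3.2} (b), there is
a nonzero $z \in Z(R)$ with $a = v(z) \notin \Gamma$. Let $n$ be the
greatest index for which $p^n \nmid a_n$. Then
\[
c(e_{n+1}, a) = \varepsilon_n^{\,a_n} \neq 1, \qquad
c(a, e_{n+1}) = \varepsilon_{n+1}^{\,a_{n+2}} = 1.
\]
Hence, $\lambda(x_{n+1}z) \neq \lambda(zx_{n+1})$, which is impossible.
This shows that $Z(R) = K$.

Suppose now that $T \neq K$ is a finite-dimensional $K$-subalgebra of
$R$ with $Z(T) = K$, and put $H = v(T^{\ast})$. By Lemma \ref{lemm3.2}
(a) and (b), $H \not\subseteq \Gamma$ but $p^N H \subseteq \Gamma$ for
some $N$. So there is an integer $m \ge 0$ with
$p^m H \not\subseteq \Gamma$ and $p^{m+1}H \subseteq \Gamma$. For all
$a, b \in H$, statement \eqref{key} yields
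\begin{equation}
\label{comm}
c(p^m a, b) = 1 \quad \text{and} \quad
c(b, p^m a) = c(p^m b, a) = 1.
\end{equation}
Choose $w \in T^{\ast}$ with $p^m v(w) \notin \Gamma$, and put
$y = w^{p^m}$; then $v(y) = p^m v(w) \notin \Gamma$. By \eqref{comm},
$\lambda(y)$ commutes with $\lambda(u)$ for every $u \in T^{\ast}$,
whence $\lambda(uyu^{-1}) = \lambda(y)$. On the other hand, Lemma
\ref{lemm3.3}, applied to $D = T$, gives conjugates $y_1, \dots, y_d$
of $y$ under $T^{\ast}$ whose sum $\sigma$ lies in $K$. Here
$d = [K(y)\colon K]$ is a power of $p$, by Lemma \ref{lemm3.1}. As all
$y_i$ have leading term $\lambda(y)$, Lemma \ref{lemm3.2} (c) shows
that $\sigma \neq 0$ and $v(\sigma) = v(y) \notin \Gamma$. This
contradicts the inclusion $v(K^{\ast}) \subseteq \Gamma$. Therefore,
$K$ is the only finite-dimensional central $K$-subalgebra of $R$, and
since $R \neq K$, the algebra $R$ is not NLF.
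\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2.1}]
Write $K_\infty = K_0(S)$, where $S$ is infinite and algebraically
independent over $K_0$, and $K = K_\infty(\theta_1, \dots, \theta_s)$.
All $\theta_i$ are algebraic over $K_0(S_0)$, for some finite subset
$S_0$ of $S$. Choose distinct elements $t_1, t_2, \dots$ of
$S \setminus S_0$, and put
\[
S' = S \setminus \{t_1, t_2, \dots\}, \qquad
F = K_0(S')(\theta_1, \dots, \theta_s).
\]
Then $K = F(t_1, t_2, \dots)$. The $t_n$ are algebraically independent
over $K_0(S')$, and hence over its algebraic extension $F$. Also, $F$
includes $K_0$, which contains roots of unity of all $p$-power orders.
Proposition \ref{prop2.2} now applies and completes the proof.
\end{proof}

\begin{rema}
The same method gives $2^{\aleph_0}$ pairwise non-isomorphic
$K$-algebras satisfying Theorem \ref{theo2.1}. Fix integers
$1 \le k_1 < k_2 < \dots$, and replace $p^n$ by $p^{k_n}$ in
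\eqref{rel}, in the order of $\varepsilon_n$, and in the definitions of
$\Gamma$ and $B$. Statement \eqref{key} remains true because
$k_{n+1} > k_n$, and the rest of the proof carries over. To distinguish
the resulting algebras, put $\bar v(r) = (p^{-k_n}v(r)_n)_n$ for
$r \in R^{\ast}$. On $K^{\ast}$, this is the lexicographic degree in
$t_1, t_2, \dots$, which does not depend on the sequence $(k_n)$. If
$y \in R^{\ast}$ has minimal polynomial $f$ of degree $d$ over $K$,
then $\bar v(y) = \bar v(f(0))/d$, by Lemma \ref{lemm3.3}. Hence, the
subgroup $\bar v(R^{\ast}) = \bigoplus_n p^{-k_n}\mathbb{Z}$ of
$\bigoplus_n \mathbb{Q}$ depends only on the $K$-isomorphism class of
$R$, and it determines $(k_n)$.
\end{rema}

\end{document}
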